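\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PWS}{\textnormal{\textsc{Pinwheel Scheduling}}}
\newcommand{\PM}{\textnormal{\textsc{Position Matching}}}
\newcommand{\NMTS}{\textnormal{\textsc{Numerical Matching with Target Sums}}}
\newcommand{\NMTSshort}{\textnormal{\textsc{NMTS}}}
\newcommand{\kV}{\textnormal{\ensuremath{k}\textsc{-Visits}}}
\newcommand{\twoV}{\textnormal{2\textsc{-Visits}}}

\begin{document}

\title{A Short Hardness Proof for 2-Visits\\ with Maximum Multiplicity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \twoV\ problem, a finite relative of \PWS, each task must be executed twice, and its deadline bounds the waiting time before each execution. Kanellopoulos, Mitropoulos, Pergaminelis and Tolias [ICALP 2026~\cite{KMPT}] showed that this problem is strongly NP-complete even if no deadline occurs more than twice. Their proof composes four reductions, depends on a normal form for schedules, and starts from a hardness theorem for numerical matching with distinct numbers. We prove the same theorem with a single construction, starting from the textbook version of \NMTS. The analysis consists of one count of the visits in a prefix of the schedule and the pigeonhole principle.
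\end{abstract}

\section{Introduction}

\PWS, due to Holte, Mok, Rosier, Tulchinsky and Varvel~\cite{Holte}, models a machine that serves one task per time unit forever and has to return to every task within its deadline. Kanellopoulos, Pergaminelis, Kokkou, Markou and Pagourtzis~\cite{kVisits} proposed the finite variant \kV, in which a task leaves after $k$ executions. They proved that \twoV\ is strongly NP-complete, yet solvable in linear time when the deadlines are pairwise distinct.

Repeated deadlines are thus the source of hardness, and one may ask how much repetition is needed. Kanellopoulos, Mitropoulos, Pergaminelis and Tolias~\cite{KMPT} gave the sharp answer: two copies of a deadline are enough. The purpose of this paper is to give a short proof of their theorem.

\subsection{Related Work}

The first hardness proof for \twoV~\cite{kVisits} starts from a restricted numerical matching problem of Yu, Hoogeveen and Lenstra~\cite{YHL} and produces unbounded multiplicities. The only earlier proof for multiplicity $2$ that we know of is the one in~\cite[Section~3]{KMPT}. It begins with the theorem of Hulett, Will and Woeginger~\cite{HWW} that \NMTS\ (\NMTSshort) stays strongly NP-hard for distinct numbers, and reaches \twoV\ through three auxiliary matching problems:
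\[
\text{distinct }\NMTSshort\ \to\ \text{SRNMTS}\ \to\ \text{IN3DM}\ \to\ \PM\ \to\ \twoV.
\]
The first and third steps add padding and show inductively that it can be matched in only one way. The last step is imported from~\cite{kVisits}. It rests on an exchange argument that brings schedules into a normal form, described by the \emph{discretized sequence} of the deadlines.

Several neighboring problems have been classified recently. Kanellopoulos~\cite{Covering} proves strong NP-completeness for the covering analogue of \twoV. For \PWS\ itself, Kleinberg and Mishra~\cite{KM} prove NP-hardness, Kobayashi, Lin and Swernofsky~\cite{KLS} prove strong NP-completeness for dense instances, and Fotakis et al.~\cite{PSPACE} prove PSPACE-completeness. None of these results is used here.

\subsection{Our Contributions}

We reprove that \twoV\ is strongly NP-complete for maximum multiplicity $2$ (Theorem~\ref{thm:main}). The only result we assume is the strong NP-completeness of ordinary \NMTSshort, with repeated numbers allowed~\cite{GJ}. Table~\ref{tab:comparison} compares the two proofs. The savings come from two ideas.
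\begin{enumerate}
    \item We take one deadline for each integer of an interval, delete those in a set $B$, and duplicate those in a set $A$. This encodes both sets of summands of the matching instance at once, and the multiplicity is $2$ by inspection (Section~\ref{sec:construction}).
    \item We neither normalize a schedule nor show that the padding is scheduled as intended. In any schedule, \emph{some} $|B|$ tasks of that interval start in $B$ or before the interval. A single count shows that these tasks, whichever they are, yield a matching (Section~\ref{sec:converse}).
\end{enumerate}
The second argument works with inequalities throughout. We can therefore make the input numbers distinct by a small perturbation (Section~\ref{sec:rescale}), which is why~\cite{HWW} is not needed.

\begin{table}[ht]
\centering
\small
\begin{tabularx}{\textwidth}{lXX}
\toprule
 & \textbf{Proof in~\cite{KMPT}, using~\cite{kVisits}} & \textbf{This paper}\\
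\midrule
Starting point & \NMTSshort\ with distinct numbers~\cite{HWW} & \NMTSshort~\cite{GJ}\\
Transformations & Four reductions & One rescaling, one construction\\
Normal form for schedules & Needed & Not needed\\
Analysis of the padding & Two inductions and the analysis of the last reduction in~\cite{kVisits} & One count (Lemma~\ref{lem:count})\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

Some ingredients are inherited. Surrounding the important tasks by distinct smaller and larger deadlines, which use up the unwanted positions, is the device of the last reduction in~\cite{kVisits}. Replacing equalities by inequalities when the totals agree is done in both~\cite{kVisits} and~\cite{KMPT}. Breaking ties by perturbation is folklore, as is comparing the length of a prefix with the work that is due in it.

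\section{Preliminaries}

We write $[u,v]$ for the set of integers from $u$ to $v$, and $[v]$ for $[1,v]$. For a set $X$ of integers, $2X=\{2x : x\in X\}$.

\begin{definition}[\twoV~\cite{kVisits}]\label{def:2V}
An instance is a multiset $D=\{d_1,\ldots,d_N\}$ of positive integers, where $d_j$ is the \emph{deadline} of task $j$. A \emph{schedule} gives each task $j$ a first visit at a position $p_j$ and a second visit at a position $q_j>p_j$, using every position of $[2N]$ exactly once, so that
\[
p_j\le d_j \qquad\text{and}\qquad q_j\le p_j+d_j .
\]
The question is whether a schedule exists.\footnote{In~\cite{KMPT,kVisits} the problem is also phrased with \emph{primary} and \emph{secondary} visits, which amounts to dropping the condition $q_j>p_j$. This changes nothing: if $q_j<p_j\le d_j$, both inequalities still hold after exchanging $p_j$ and $q_j$.} The \emph{maximum multiplicity} of $D$ is the largest number of tasks that share a deadline.
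\end{definition}

Given three lists of $n$ integers each, a \emph{matching} splits their $3n$ entries into $n$ triplets $(a,b,t)$, with $a$, $b$ and $t$ from the first, second and third list respectively. The matching is \emph{exact} if $a+b=t$ in every triplet, and \emph{sufficient} if $a+b\ge t$ in every triplet.

\begin{definition}[\NMTSshort]
An instance consists of three lists $(\alpha_i)$, $(\beta_i)$, $(\tau_i)$, $i\in[n]$, of positive integers, not necessarily distinct. The question is whether they have an exact matching.
\end{definition}

\begin{theorem}[Garey and Johnson 1979~{\cite[Problem SP17]{GJ}}]\label{thm:GJ}
\NMTSshort\ is strongly NP-complete, that is, it is NP-complete even when its numbers are written in unary.
\end{theorem}

\section{Hardness of \twoV\ for maximum multiplicity two}

Fix an \NMTSshort\ instance with largest number $\mu$. We assume that
\begin{equation}\label{eq:balance}
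\sum_{i=1}^n(\alpha_i+\beta_i)=\sum_{i=1}^n\tau_i .
\end{equation}
If this fails, there is no exact matching, and the reduction outputs the no-instance $D=\{1,1\}$.

\subsection{Rescaling \NMTSshort}\label{sec:rescale}

We first break ties and move the three lists to separate ranges. Let $m=4n(\mu+1)$, an even number, and for $i\in[n]$ let
\[
a_i=9m+4n\alpha_i+i,\qquad b_i=5m+4n\beta_i+i,\qquad t_i=14m+4n\tau_i-(2i-1).
\]
Within each of these three lists the residues modulo $4n$ are distinct. Hence the lists form sets $A$, $B$, $T$ of $n$ elements each. All elements of $T$ are odd, and
\begin{equation}\label{eq:ranges}
B\subseteq[5m+1,\,6m],\qquad A\subseteq[9m+1,\,10m],\qquad T\subseteq[14m+1,\,15m].
\end{equation}

\begin{lemma}\label{lem:rescale}
The \NMTSshort\ instance has an exact matching if and only if $(A,B,T)$ has a sufficient matching.
\end{lemma}

\begin{proof}
By~\eqref{eq:balance}, a matching of the \NMTSshort\ instance is exact if and only if it is sufficient. Moreover,
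\[
a_i+b_j-t_k=4n(\alpha_i+\beta_j-\tau_k)+(i+j+2k-1),
\]
where $0<i+j+2k-1<4n$. So $a_i+b_j\ge t_k$ if and only if $\alpha_i+\beta_j\ge\tau_k$.
\end{proof}

\subsection{From matchings to schedules}\label{sec:construction}

The latest positions for the two visits of a task with deadline $c$ are $c$ and $2c$. We add such a task for every $c\in[5m+1,10m]$ outside $B$, and further tasks that occupy everything else except $B$ and $T$. The tasks for $A$ are meant to fit into these holes. Formally, define the sets of \emph{small}, \emph{core} and \emph{large} deadlines
\[
S=\{1,3,5,\ldots,5m-1\},\qquad C=[5m+1,\,10m]\setminus B,\qquad L=[10m+1,\,20m]\setminus(2C\cup T).
\]
\textbf{The instance $D$ has one task for each deadline in $S\cup C\cup L$, and one extra task for each deadline in $A$.}

The sets $S$, $C$, $L$ are disjoint and $A\subseteq C$, so $D$ has maximum multiplicity $2$. Since the elements of $T$ are odd, we have the disjoint unions
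\begin{equation}\label{eq:partition}
[5m+1,\,10m]=C\sqcup B,\qquad [10m+1,\,20m]=2C\sqcup T\sqcup L .
\end{equation}
In particular, $|C|=5m-n$ and $|L|=5m$. We call a task small, core or large according to its deadline, so the $n$ extra tasks are core tasks. There are $5m/2$ small, $5m$ core and $5m$ large tasks, and a schedule has $25m$ positions.

\begin{lemma}\label{lem:forward}
If $(A,B,T)$ has a sufficient matching, then $D$ has a schedule.
\end{lemma}

\begin{proof}
Place the visits as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Task & First visit & Second visit\\
\midrule
$s\in S$ & $s$ & $s+1$\\
$c\in C$ & $c$ & $2c$\\
extra task $a\in A$, matched in the triplet $(a,b,t)$ & $b$ & $t$\\
the $k$-th smallest $\ell\in L$ & $\ell$ & $20m+k$\\
\bottomrule
\end{tabular}
\end{center}
By~\eqref{eq:partition}, every position of $[25m]$ is used exactly once. The first two rows clearly respect the deadlines. In the third row, $b<a$ and $b<t\le b+a$. In the last row, $\ell\ge10m+k$, so $\ell<20m+k\le2\ell$.
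\end{proof}

\begin{example}
For a toy illustration, take $m=2$, $B=\{11\}$, $A=\{19\}$ and $T=\{29\}$, which satisfy~\eqref{eq:ranges}. Naming tasks by their deadlines and marking the extra task with a star, the schedule is
\[
\begin{array}{ll}
\textnormal{positions 1--10:} & 1,1,3,3,5,5,7,7,9,9\\
\textnormal{positions 11--20:} & 19^*,12,13,14,15,16,17,18,19,20\\
\textnormal{positions 21--40:} & 21,22,23,12,25,13,27,14,19^*,15,31,16,33,17,35,18,37,19,39,20\\
\textnormal{positions 41--50:} & 21,22,23,25,27,31,33,35,37,39.
\end{array}
\]
\end{example}

\subsection{From schedules to matchings}\label{sec:converse}

In any schedule of $D$, every task $j$ satisfies $q_j\le p_j+d_j\le 2d_j$. We say that a core task $j$ is \emph{ahead at} position $h$ if
\[
q_j\le h<2d_j ,
\]
that is, if it has finished by position $h$ although its deadline alone does not require this. The construction leaves little room for such tasks.

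\begin{lemma}[Counting]\label{lem:count}
In any schedule of $D$ and for any $h\in[10m,\,20m]$, at most
\[
|T\cap[h]|-|2A\cap[h]|
\]
core tasks are ahead at $h$.
\end{lemma}

\begin{proof}
The first $h$ positions contain all of the following visits:
\begin{itemize}
    \item both visits of each small task and the first visit of each core task, $10m$ in total;
    \item the first visits of the $|L\cap[h]|$ large tasks with $d_j\le h$;
    \item the second visits of the $|2C\cap[h]|+|2A\cap[h]|$ core tasks with $2d_j\le h$.
\end{itemize}
By~\eqref{eq:partition}, we have $h=10m+|L\cap[h]|+|2C\cap[h]|+|T\cap[h]|$. So exactly $|T\cap[h]|-|2A\cap[h]|$ positions of $[h]$ remain, and each core task that is ahead at $h$ uses one of them for its second visit.
\end{proof}

\begin{lemma}\label{lem:backward}
If $D$ has a schedule, then $(A,B,T)$ has a sufficient matching.
\end{lemma}

\begin{proof}
The $5m$ core tasks have their first visits at distinct positions of $[10m]$, while $|C|=5m-n$. Hence there is a set $J$ of $n$ core tasks whose first visits lie in $[10m]\setminus C=[5m]\cup B$. We claim that
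\begin{equation}\label{eq:window}
14m<q_j\le16m<2d_j\qquad\text{for all } j\in J.
\end{equation}
Indeed, $p_j\le6m$ and $d_j\le10m$ give $q_j\le16m$. Since $d_j\in C$ and $p_j\notin C$, we have $p_j<d_j$, and so $q_j<2d_j$. Also $10m<2d_j$, so $j$ is ahead at $h=\max\{q_j,10m\}$. By Lemma~\ref{lem:count}, $T\cap[h]$ is nonempty. Thus $h>14m$, which means $q_j>14m$. Finally, $d_j\ge q_j-p_j>8m$. This proves~\eqref{eq:window}.

We now compare the numbers $p_j$, $q_j$, $d_j$ $(j\in J)$ with the sets $B$, $T$, $A$, rank by rank. Let $k\in[n]$.
\begin{itemize}
    \item Let $p$ be the $k$-th largest of the $p_j$. The $p_j$ are distinct elements of $[5m]\cup B$, and the $n$ largest elements of this set form $B$. So the $k$-th largest element of $B$ is at least $p$.
    \item Let $q$ be the $k$-th smallest of the $q_j$. By~\eqref{eq:window}, at least $k$ tasks are ahead at $q$, and Lemma~\ref{lem:count} gives $k\le|T\cap[q]|$. So the $k$-th smallest element of $T$ is at most $q$.
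    \item Let $d$ be the $k$-th largest of the $d_j$, with ties ordered arbitrarily. By~\eqref{eq:window}, at least $k$ tasks are ahead at $2d-1$, and Lemma~\ref{lem:count} gives $k\le n-|2A\cap[2d-1]|=|\{a\in A: a\ge d\}|$. So the $k$-th largest element of $A$ is at least $d$.
\end{itemize}
Pairing equal ranks gives bijections $b\colon J\to B$, $t\colon J\to T$ and $a\colon J\to A$ such that
\[
t(j)\le q_j\le d_j+p_j\le a(j)+b(j)\qquad\text{for all } j\in J.
\]
The triplets $(a(j),b(j),t(j))$ form a sufficient matching.
\end{proof}

The theorem of Kanellopoulos, Mitropoulos, Pergaminelis and Tolias now follows.

\begin{theorem}[\cite{KMPT}]\label{thm:main}
The restriction of \twoV\ to instances of maximum multiplicity $2$ is strongly NP-complete.
\end{theorem}

\begin{proof}
A schedule can be checked in polynomial time, so the problem is in NP. By Lemmas~\ref{lem:rescale}, \ref{lem:forward} and~\ref{lem:backward}, the \NMTSshort\ instance has an exact matching if and only if $D$ has a schedule. The instance $D$ has maximum multiplicity $2$ and consists of $25m/2$ deadlines, each at most $20m$, where $m=4n(\mu+1)$. It can therefore be written in unary in time polynomial in $n$ and $\mu$. Strong NP-hardness follows from Theorem~\ref{thm:GJ}.
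\end{proof}

\section{Conclusion}

The construction shows where the repeated deadlines of a hard \twoV\ instance are needed. All of the padding is a set of distinct deadlines, and the duplicated values are exactly the $n$ numbers of $A$, which are the ones to be matched. As noted in~\cite{KMPT}, Theorem~\ref{thm:main} excludes XP algorithms for the parameter maximum multiplicity, unless $\mathrm{P}=\mathrm{NP}$. The same paper asks about the number of duplicates as a parameter. Our reduction does not decide that question, since its number of duplicates is $n$ and \NMTSshort\ is fixed-parameter tractable in $n$ by exhaustive search.

\end{document}
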